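\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{question}{Question}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cond}{\operatorname{cond}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Bakry--\'Emery and Kannan--Lov\'asz--Simonovits theorems\\ for Korn inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a sharp, dimension-free Bakry--\'Emery theorem for the weighted Korn inequality. If $\phi$ is convex and $\nabla^2\phi$ has condition number at most $\kappa$ at every point, then the Korn constant of $e^{-\phi}dx$ is at most $2+2\kappa$. Gaussian measures attain this bound, and under uniform curvature bounds it is rigid and stable. We also show that every subgaussian log-concave measure satisfies a Poincar\'e--Korn inequality, and that no weaker tail condition suffices. Finally, the analogue of the Kannan--Lov\'asz--Simonovits theorem holds for convex potentials with bounded Hessian, but not for isotropic convex bodies, where the worst constants are of order exactly $n^2$.
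\end{abstract}

\section{Introduction and Main Results}

Throughout, $n\geq 2$, and $\mu$ denotes a centered probability measure on $\R^n$ with finite fourth moments and invertible covariance matrix $\Cov(\mu)$. The gradient of a vector field $u:\R^n\to\R^n$ is the sum of
$$
\nabla_s u:=\tfrac12(\nabla u+\nabla u^T)\qquad\mbox{and}\qquad \nabla_a u:=\tfrac12(\nabla u-\nabla u^T).
$$
The kernel of $\nabla_s$ is the space of infinitesimal rigid motions,
$$
\mathcal R:=\{x\mapsto b+Bx~;~b\in\R^n,\ B=-B^T\}.
$$

\begin{definition}
The {\bf Korn constant} $C_K(\mu)$ and the {\bf Poincar\'e--Korn constant} $C_{PK}(\mu)$ are the smallest numbers in $[0,\infty]$ such that
\begin{align*}
\inf_{R\in\mathcal R}\|\nabla(u-R)\|^2_{L^2(\mu)}&\leq C_K(\mu)\,\|\nabla_su\|^2_{L^2(\mu)},\\
\inf_{R\in\mathcal R}\|u-R\|^2_{L^2(\mu)}&\leq 2\,C_{PK}(\mu)\,\|\nabla_su\|^2_{L^2(\mu)}
\end{align*}
for every smooth vector field $u$ with $u,\nabla u\in L^2(\mu)$.
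\end{definition}

By a cutoff argument, it is enough to test compactly supported fields. The inequalities then extend to $H^1(\mu)$, which is the setting of \cite{CDHMM}. The factor $2$ follows the normalization of \cite{CF24}. We write $C_P(\mu)$ for the best constant in the Poincar\'e inequality $\Var_\mu(f)\leq C_P(\mu)\int|\nabla f|^2d\mu$. Applying this inequality to the coordinates of $u-R$ gives
\begin{equation}\label{eq:PKfromK}
C_{PK}(\mu)\leq \tfrac12\,C_P(\mu)\,C_K(\mu).
\end{equation}

For uniform measures on domains, Korn's inequality is the basic coercivity estimate of linear elasticity; see the survey \cite{Hor95}. Weighted versions arise in the study of confined kinetic equations. They were developed by Carrapatoso, Dolbeault, H\'erau, Mischler and Mouhot \cite{CDHMM}, who proved the following. Here $\gamma$ is the standard Gaussian measure.

\begin{proposition}[{\cite[Theorem 1]{CDHMM}}]\label{prop:CDHMM}
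In every dimension, $C_K(\gamma)=4$ and $C_{PK}(\gamma)=1$. If $d\mu=e^{-\phi}dx$ with $\phi\in C^2(\R^n)$, if $C_P(\mu)<\infty$, and if for every $\epsilon>0$ the function $|\nabla^2\phi|-\epsilon|\nabla\phi|^2$ is bounded from above, then $C_K(\mu)$ and $C_{PK}(\mu)$ are finite.
\end{proposition}

The bounds in \cite{CDHMM} are expressed through a regularity constant that grows with $n$, even for $\gamma$. Much more is known about the Poincar\'e constant. For a uniformly convex potential,
\begin{equation}\label{eq:BE}
\lambda_{\max}(\Cov(\mu))\ \leq\ C_P(\mu)\ \leq\ \sup_x\ \frac{1}{\lambda_{\min}(\nabla^2\phi(x))},
\end{equation}
with equality on both sides for Gaussian measures. The upper bound is the Bakry--\'Emery theorem \cite{BE85,BGL14}. It is rigid \cite{CZ17} and stable \cite{CF20}. The lower bound can be reversed under convexity alone: there is a universal constant $C$ such that
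\begin{equation}\label{eq:KLS}
C_P(\mu)\leq C\,\lambda_{\max}(\Cov(\mu))\qquad\mbox{for every log-concave }\mu.
\end{equation}
This was conjectured by Kannan, Lov\'asz and Simonovits (KLS) \cite{KLS95}. It was recently proved by Bizeul, Klartag and Lehec \cite{BKL26}, building on work of Song and Zhang; see also \cite{BK26}.

By analogy with the Poincar\'e inequality, it was conjectured in \cite{CDHMM} that $\gamma$ is the unique minimizer of $C_K$ and $C_{PK}$ among isotropic measures with $\nabla^2\phi\geq\Id$. Courtade and Fathi \cite{CF24} pointed out that $\gamma$ is the only measure in this class. They replaced the curvature hypothesis by constraints on moments of order up to four, and proved under these constraints that $C_{PK}(\mu)\geq1$, with a stability estimate. This leaves open the effect of curvature and convexity on the two constants.

\begin{question}\label{qu:main}
What are the counterparts of \eqref{eq:BE} and \eqref{eq:KLS} for $C_K$ and $C_{PK}$?
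\end{question}

Since $C_K$ is invariant under dilations, the answer must involve a scale-free quantity. For a positive semidefinite matrix $H$, let $\cond(H)$ be the least $\kappa\in[1,\infty]$ such that $\lambda_{\max}(H)\leq\kappa\,\lambda_{\min}(H)$. Our main result is the exact counterpart of \eqref{eq:BE}.

\begin{theorem}[Comparison]\label{thm:main}
If $d\mu=e^{-\phi}dx$ with $\phi\in C^2(\R^n)$ convex, then
\begin{equation}\label{eq:main}
2+2\cond(\Cov(\mu))\ \leq\ C_K(\mu)\ \leq\ 2+2\sup_x\,\cond(\nabla^2\phi(x)).
\end{equation}
Both inequalities are equalities for every Gaussian measure, and the first holds for arbitrary $\mu$. If $\alpha\Id\leq\nabla^2\phi\leq\beta\Id$ with $\alpha>0$, then also
\begin{equation}\label{eq:mainPK}
C_{PK}(\mu)\leq\frac{\alpha+\beta}{2\alpha^2}.
\end{equation}
\end{theorem}

Thus Gaussian measures minimize $C_K$ for a given covariance, and maximize it for a given pinching of the curvature. In particular, the inequality $C_K(\mu)\geq4$ conjectured in \cite{CDHMM} needs no convexity. The upper bound does not require the Hessian to be bounded, or bounded away from zero. For instance, when $\phi$ equals $(1+|x|^2)^{p/2}$ up to a constant and $p>1$, it gives $C_K(\mu)\leq2\max\{p,\frac p{p-1}\}$ in all dimensions. The bound \eqref{eq:mainPK} is attained when $\alpha=\beta$, and is always within a factor $2$ of optimal (Remark \ref{rem:gaussPK}). We do not determine the best constant there.

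Measures that nearly saturate the upper bound nearly split off a Gaussian plane. Let $\gamma_{\alpha,\beta}$ be the centered Gaussian measure on $\R^2$ with covariance $\operatorname{diag}(1/\alpha,1/\beta)$, and let $D(\cdot\|\cdot)$ denote relative entropy.

\begin{theorem}[Stability]\label{thm:stab}
Let $\alpha\Id\leq\nabla^2\phi\leq\beta\Id$ with $\alpha>0$, and put $\kappa=\beta/\alpha$. There are orthonormal coordinates $(x_1,x_2,x')$ in which
$$
D(\mu\,\|\,\gamma_{\alpha,\beta}\otimes\mu')\leq 20\,\kappa^2\,\big(2+2\kappa-C_K(\mu)\big),
$$
where $\mu'$ is the marginal of $\mu$ in the variable $x'\in\R^{n-2}$.
\end{theorem}

Together with the lower bound in \eqref{eq:main}, this identifies the cases of equality.

\begin{corollary}[Rigidity]
Under the same assumptions, $C_K(\mu)=2+2\kappa$ if and only if $\mu=\gamma_{\alpha,\beta}\otimes\mu'$ in some orthonormal coordinates.
\end{corollary}

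We next remove all upper bounds on the Hessian. The Poincar\'e--Korn inequality survives, with no regularity assumption. From now on, $c$ and $C$ denote positive universal constants.

\begin{theorem}[Subgaussian measures]\label{thm:subg}
Let $\mu$ be log-concave, with $\Cov(\mu)\geq\sigma^2\Id$ and $\int e^{\theta\cdot x}d\mu\leq e^{a^2|\theta|^2/2}$ for all $\theta\in\R^n$. Then
$$
C_{PK}(\mu)\leq C\,n^3\,\frac{a^4}{\sigma^2}.
$$
In particular, this holds with $a^2=1/\alpha$ whenever $d\mu=e^{-\phi}dx$ and $\phi-\alpha|x|^2/2$ is convex.
\end{theorem}

The factor $a^4/\sigma^2$ is optimal, again by Remark \ref{rem:gaussPK}. We do not know whether the factor $n^3$ can be removed. The theorem applies to every convex potential that grows at least quadratically. The next statement, proved in Appendix A, shows that this growth condition cannot be weakened, and that $C_K$ cannot replace $C_{PK}$ in the conclusion. It also shows that the assumption on $\nabla^2\phi$ in Proposition \ref{prop:CDHMM} cannot be dropped.

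\begin{proposition}\label{prop:counter}
In each dimension $n\geq2$, the following hold.
\begin{enumerate}[i)]
\item If $g(r)=o(r^2)$ as $r\to\infty$, there is a measure $e^{-\phi}dx$ with $\phi$ real-analytic and convex, $\phi(x)\geq g(|x|)$ for large $|x|$, and $C_{PK}=\infty$.
\item There is a measure $e^{-\phi}dx$ with $\phi$ real-analytic, $\nabla^2\phi\geq\Id$, and $C_K=\infty$.
\end{enumerate}
\end{proposition}

Finiteness of either constant is preserved by invertible linear maps. So \eqref{eq:KLS} has no counterpart for general log-concave measures, even in the plane. Our last result describes what is true in the two main subclasses.

\begin{theorem}[The KLS problem]\label{thm:KLS}
\begin{enumerate}[i)]
\item If $d\mu=e^{-\phi}dx$ with $\phi\in C^2(\R^n)$ and $\alpha\Id\leq\nabla^2\phi\leq\beta\Id$, where $\alpha$ may be negative, then
$$
C_K(\mu)\leq2+(3\beta-\alpha)\,C_P(\mu).
$$
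In particular, if $\mu$ is isotropic and $0\leq\nabla^2\phi\leq\beta\Id$, then $C_K(\mu)$ and $C_{PK}(\mu)$ are at most $C(1+\beta)$.
\item If $\mu$ is the uniform measure on an isotropic convex body in $\R^n$, then $C_K(\mu)$ and $C_{PK}(\mu)$ are at most $Cn^2$. For every $n$, there is an isotropic polytope for which both are at least $cn^2$.
\end{enumerate}
\end{theorem}

Part $i)$ is an equality for $\gamma$. As for part $ii)$, the dependence of Korn's constant on the eccentricity of a domain has been studied at length; see \cite{KO88,Hor95,Dur12}, and \cite{Zsu18} for related constants. We are not aware of an earlier determination of its growth with the dimension.

The bound \eqref{eq:KLS} enters only in Theorems \ref{thm:subg} and \ref{thm:KLS}, and it is not needed for uniformly convex potentials. With Klartag's earlier bound \cite{Kla23} in its place, the same proofs lose at most a factor $\log^2n$.

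\section{Proofs of Main Results}

\subsection{Notation}

Vectors, matrices and tensors carry their Euclidean norm $|\cdot|$. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the scalar product and norm of $L^2(\mu)$, and $\bar f:=\int fd\mu$. Our convention is $[\nabla u]_{ij}=\partial_ju_i$, and we abbreviate $S:=\nabla_su$ and $A:=\nabla_au$. Then
\begin{equation}\label{eq:split}
\inf_{R\in\mathcal R}\|\nabla(u-R)\|^2=\|S\|^2+\|A-\bar A\|^2.
\end{equation}
Equality of mixed partial derivatives gives the classical identity
\begin{equation}\label{eq:schwarz}
\partial_kA_{ij}=\partial_jS_{ik}-\partial_iS_{jk}.
\end{equation}
When $d\mu=e^{-\phi}dx$ with $\phi\in C^2(\R^n)$, we set $H:=\nabla^2\phi$, $\partial_j^*:=-\partial_j+\partial_j\phi$ and $L:=\sum_j\partial_j^*\partial_j$. The operator $L$ acts coordinatewise on tensors.

\subsection{Remarks on the general approach}

Proofs of Korn's inequality, including the one in \cite{CDHMM}, usually combine \eqref{eq:schwarz} with a Lions-type inequality, which recovers a function from a negative norm of its gradient. For log-concave measures, a dimension-free inequality of this type follows from duality and Bochner's formula; see \cite{CFM04,BK20}. We use the same duality. The new point, in Subsection \ref{subsec:bochner}, is to apply Bochner's formula directly to the symmetric tensor that is tested against $S$. The cross terms vanish, and the curvature term is controlled by a sharp algebraic inequality. Subsection \ref{subsec:comparison} derives Theorems \ref{thm:main}, \ref{thm:stab} and \ref{thm:KLS}$\,i)$ from this.

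Without an upper bound on $H$, we use convexity along segments instead. Subsection \ref{subsec:subg} adapts the integral representations of Smith and Reshetnyak \cite{Smi70,Res70}, stopping each segment after a fraction $1/n$ of its length. Subsection \ref{subsec:bodies} follows the scheme of Kondratiev and Oleinik \cite{KO88}, which is based on Hardy's inequality and harmonic functions. All counterexamples come from one observation: a convex potential can confine its tail to a thin plate, and a thin plate bends with little strain.

\subsection{A Bochner formula for the symmetrized gradient}\label{subsec:bochner}

In this subsection, $\phi\in C^2(\R^n)$ need not be convex. Let $F$ be a smooth, compactly supported field of antisymmetric matrices, and put
$$
T_{ijk}:=\partial_kF_{ij},\qquad \Theta_{ik}:=\sum_j\partial_j^*\,(T_{ijk}+T_{kji}).
$$

\begin{lemma}\label{lem:dual}
We have $\langle A,LF\rangle=\langle S,\Theta\rangle$ for every smooth $u$. Consequently,
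$$
C_K(\mu)\leq1+\sup_{F\neq0}\frac{\|\Theta\|^2}{\|LF\|^2}.
$$
\end{lemma}

\begin{proof}
By \eqref{eq:schwarz} and antisymmetry of $T$ in its first two indices,
$$
\langle A,LF\rangle=\sum_{i,j,k}\langle\partial_kA_{ij},T_{ijk}\rangle=2\sum_{i,j,k}\langle\partial_jS_{ik},T_{ijk}\rangle=\langle S,\Theta\rangle,
$$
where the last step uses the symmetry of $S$.

The functions $Lf$ with $f\in C_c^\infty(\R^n)$ are dense among the mean-zero functions of $L^2(\mu)$ \cite[Lemma 3]{CFM04}. Convexity is not needed for this. Indeed, if $g\in L^2(\mu)$ is orthogonal to all of them, then $Lg=0$ weakly, and $g\in H^1_{\rm loc}$ by elliptic regularity. Testing against $\eta^2g$ gives $\|\eta\nabla g\|\leq2\|g\nabla\eta\|$ for every cutoff $\eta$, so $g$ is constant.

Hence $\|A-\bar A\|=\sup_F\langle A,LF\rangle/\|LF\|$, and we conclude by Cauchy--Schwarz and \eqref{eq:split}.
\end{proof}

For a symmetric matrix $H$ and a tensor $T$ that is antisymmetric in its first two indices, define
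$$
P_H(T):=\sum_{i,j,k,l}H_{kl}\,T_{ijk}T_{ijl},\qquad Q_H(T):=\sum_{i,j,k,l}H_{jl}\,(T_{ijk}+T_{kji})(T_{ilk}+T_{kli}).
$$
Both are linear in $H$, and both are nonnegative quadratic forms in $T$ when $H\geq0$.

\begin{lemma}[Bochner formula]\label{lem:bochner}
With $H=\nabla^2\phi$,
$$
\|LF\|^2=\|\nabla T\|^2+\int P_H(T)\,d\mu\qquad\mbox{and}\qquad\|\Theta\|^2\leq\|\nabla T\|^2+\int Q_H(T)\,d\mu.
$$
\end{lemma}

\begin{proof}
Since $\partial_l\partial_j^*-\partial_j^*\partial_l=H_{jl}$, every smooth compactly supported vector field $X$ satisfies
\begin{equation}\label{eq:boch}
\Big\|\sum_j\partial_j^*X_j\Big\|^2=\int\sum_{j,l}\big(\partial_lX_j\,\partial_jX_l+H_{jl}X_jX_l\big)\,d\mu.
\end{equation}
Taking $X=\nabla F_{ij}$ and summing over $i,j$ gives the first formula.

Now take $X_j=\partial_kF_{ij}+\partial_iF_{kj}$ and sum over $i,k$. The terms containing $H$ add up to $Q_H(T)$. The other terms add up to
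$$
2\sum_{i,j,k,l}\partial_l\partial_kF_{ij}\ \partial_j\partial_kF_{il}\ +\ 2\sum_{i,j,k,l}\partial_l\partial_kF_{ij}\ \partial_j\partial_iF_{kl}.
$$
The second sum vanishes, because its first factor is symmetric in $(k,l)$ and its second factor is antisymmetric. For the first sum, fix $k$ and let $t_{ijl}=\partial_l\partial_kF_{ij}$, which is antisymmetric in $(i,j)$. Then
$$
0\leq\sum_{i,j,l}(t_{ijl}+t_{jli}+t_{lij})^2=3|t|^2-6\sum_{i,j,l}t_{ijl}\,t_{ilj}.
$$
So $2\sum t_{ijl}t_{ilj}\leq|t|^2$, and summing over $k$ gives the bound $|\nabla T|^2$.
\end{proof}

\begin{lemma}\label{lem:algebra}
If $H\geq0$ and $\cond(H)\leq\kappa<\infty$, then $Q_H(T)\leq(1+2\kappa)\,P_H(T)$.
\end{lemma}

\begin{proof}
We may assume that $H=\operatorname{diag}(h_1,\dots,h_n)$ with $1\leq h_i\leq\kappa$. Then
$$
P_H(T)=\sum_{i,j,k}h_k\,T_{ijk}^2,\qquad Q_H(T)=\sum_{i,j,k}h_j\,(T_{ijk}+T_{kji})^2.
$$
We group the terms according to the multiset $\{i,j,k\}$. Those with $i=j=k$ vanish.

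For the multiset $\{i,i,j\}$ with $i\neq j$, let $t=T_{iji}$. The contribution to $P_H$ is $2h_it^2$, and the contribution to $Q_H$ is $(2h_i+4h_j)t^2$. Their ratio is $1+2h_j/h_i\leq1+2\kappa$.

For three distinct indices, say $\{1,2,3\}$, let $t_1=T_{231}$, $t_2=T_{312}$ and $t_3=T_{123}$. After dividing both contributions by $2$, we must show that
$$
h_1(t_2-t_3)^2+h_2(t_3-t_1)^2+h_3(t_1-t_2)^2\leq(1+2\kappa)(h_1t_1^2+h_2t_2^2+h_3t_3^2).
$$
This is linear in $(h_1,h_2,h_3)$, so it suffices to check it at the vertices of $[1,\kappa]^3$. At a vertex two coordinates agree, say $h_1=h_2$. With $s=(t_1+t_2)/2$ and $d=(t_1-t_2)/2$, Cauchy--Schwarz bounds the left side by
$$
2h_1(t_3-s)^2+(2h_1+4h_3)d^2\leq\Big(1+\frac{2h_1}{h_3}\Big)(2h_1s^2+h_3t_3^2)+\Big(1+\frac{2h_3}{h_1}\Big)2h_1d^2.
$$
Since $h_1t_1^2+h_2t_2^2=2h_1s^2+2h_1d^2$, the claim follows.
\end{proof}

\subsection{Comparison and stability}\label{subsec:comparison}

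\begin{proof}[Proof of Theorem \ref{thm:main}]
If $\cond(H)\leq\kappa$ everywhere, then Lemmas \ref{lem:bochner} and \ref{lem:algebra} give $\|\Theta\|^2\leq(1+2\kappa)\|LF\|^2$. By Lemma \ref{lem:dual}, this is the upper bound in \eqref{eq:main}.

For the lower bound, let $\kappa=\cond(\Cov(\mu))$. Choose orthonormal coordinates with $\|x_1\|^2=\kappa\|x_2\|^2$, and set
\begin{equation}\label{eq:extremal}
u:=\frac{1+\kappa}2\,x_1^2\,e_2-\kappa\,x_1x_2\,e_1.
\end{equation}
Up to symmetry, the nonzero entries of $S$ and $A$ are $S_{11}=-\kappa x_2$, $S_{21}=x_1/2$ and $A_{21}=(1+2\kappa)x_1/2$. Therefore
$$
\|S\|^2=\tfrac12(1+2\kappa)\|x_1\|^2,\qquad\|A-\bar A\|^2=\tfrac12(1+2\kappa)^2\|x_1\|^2,
$$
and \eqref{eq:split} gives $C_K(\mu)\geq2+2\kappa$. For a Gaussian measure, $H=\Cov(\mu)^{-1}$, so the two bounds coincide.

To prove \eqref{eq:mainPK}, we use an improvement of the Poincar\'e inequality in the spirit of \cite{CFM04}. Let $\kappa=\beta/\alpha$, and subtract a rigid motion from $u$ so that $\bar u=0$ and $\bar A=0$. Let $w$ be a smooth compactly supported vector field, and $M=\nabla w$. By \eqref{eq:boch} and \eqref{eq:BE},
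$$
\|Lw\|^2\geq\|\nabla M\|^2+\alpha\|M\|^2\geq2\alpha\|M-\bar M\|^2+\alpha|\bar M|^2.
$$
Korn's inequality for the field $u-\bar Sx$ reads $\|\nabla u-\bar S\|^2\leq(2+2\kappa)\|S-\bar S\|^2$. Hence
$$
\langle u,Lw\rangle=\bar S\cdot\bar M+\langle\nabla u-\bar S,M-\bar M\rangle\leq\Big(\frac{|\bar S|^2}\alpha+\frac{1+\kappa}\alpha\|S-\bar S\|^2\Big)^{1/2}\|Lw\|.
$$
By density of the fields $Lw$, we obtain $\|u\|^2\leq\frac{1+\kappa}\alpha\|S\|^2$, which is \eqref{eq:mainPK}.
\end{proof}

\begin{remark}\label{rem:gaussPK}
Let $\mu$ be Gaussian with factor $\gamma_{\alpha,\beta}$. The field $u=(x_1^2-1/\alpha)e_2-2x_1x_2e_1$ is orthogonal to $\mathcal R$, with $\|u\|^2=2/\alpha^2+4/(\alpha\beta)$ and $\|S\|^2=4/\beta$. Thus $C_{PK}(\mu)\geq(2\alpha+\beta)/(4\alpha^2)$.
\end{remark}

\begin{remark}
If $C_K(\mu)=4$, then $\mu$ is rotation invariant. Indeed, $\Cov(\mu)$ must be scalar, so \eqref{eq:extremal} with $\kappa=1$ is extremal in any orthonormal coordinates. Its Euler--Lagrange equation $\langle3S-A,\nabla v\rangle=0$ reads $\int(x_1\partial_2v_1-x_2\partial_1v_1)d\mu=0$ for all test fields $v$. The measure need not be Gaussian, since the Korn constant of a disc equals $4$; see \cite{Hor95}.
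\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
Let $\delta:=2+2\kappa-C_K(\mu)$. Let $\bar\alpha\leq\bar\beta$ be the extreme eigenvalues of $\bar H=\int Hd\mu$, and $\bar\kappa:=\bar\beta/\bar\alpha$. We first show that
\begin{equation}\label{eq:kappabar}
\kappa-\bar\kappa\leq20\,\kappa\,\delta.
\end{equation}
We may assume $\delta<1/2$. Fix $\delta'\in(\delta,1/2]$. By Lemma \ref{lem:dual}, there is $F$ with $\|LF\|=1$ and $\|\Theta\|^2\geq1+2\kappa-\delta'$. The quadratic form $G_H:=(1+2\kappa)P_H-Q_H$ satisfies $0\leq G_H\leq(1+2\kappa)P_H$, and Lemma \ref{lem:bochner} yields
$$
2\kappa\|\nabla T\|^2+\int G_H(T)\,d\mu\leq\delta'.
$$
By the Poincar\'e inequality, $\int P_H(T-\bar T)d\mu\leq\kappa\|\nabla T\|^2\leq\delta'/2$. Using linearity in $H$, we deduce
\begin{align*}
G_{\bar H}(\bar T)&\leq2\int G_H(T)\,d\mu+2\int G_H(T-\bar T)\,d\mu\leq(3+2\kappa)\delta'\leq5\kappa\delta',\\
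P_{\bar H}(\bar T)&\geq\frac12\int P_H(T)\,d\mu-\int P_H(T-\bar T)\,d\mu\geq\frac12\Big(1-\frac{\delta'}2\Big)-\frac{\delta'}2\geq\frac18.
\end{align*}
On the other hand, Lemma \ref{lem:algebra} applied to $\bar H$ gives $G_{\bar H}(\bar T)\geq2(\kappa-\bar\kappa)P_{\bar H}(\bar T)$. Letting $\delta'\to\delta$ proves \eqref{eq:kappabar}.

Now let $e_1,e_2$ be orthonormal eigenvectors of $\bar H$ for $\bar\alpha$ and $\bar\beta$. The functions $g_1=\partial_1\phi-\alpha x_1$ and $g_2=\beta x_2-\partial_2\phi$ have mean zero, and
$$
|\nabla g_1|^2\leq(\beta-\alpha)(H_{11}-\alpha),\qquad|\nabla g_2|^2\leq(\beta-\alpha)(\beta-H_{22}).
$$
By the Poincar\'e inequality, $\|g_1\|^2\leq(\kappa-1)(\bar\alpha-\alpha)$ and $\|g_2\|^2\leq(\kappa-1)(\beta-\bar\beta)$. Apply the logarithmic Sobolev inequality for $\gamma_{\alpha,\beta}$ \cite{BGL14} to the conditional law of $(x_1,x_2)$ given $x'$, and integrate in $x'$. This gives
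$$
D(\mu\,\|\,\gamma_{\alpha,\beta}\otimes\mu')\leq\frac{\|g_1\|^2}{2\alpha}+\frac{\|g_2\|^2}{2\beta}\leq\frac{\kappa-1}2\Big(\frac{\bar\alpha}\alpha-\frac{\bar\beta}\beta\Big)\leq\frac{\kappa-1}2\Big(\frac\kappa{\bar\kappa}-\frac{\bar\kappa}\kappa\Big)\leq\kappa(\kappa-\bar\kappa).
$$
The theorem now follows from \eqref{eq:kappabar}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:KLS}$\,i)$]
Note that $\beta>0$, since $e^{-\phi}$ is integrable. By Lemma \ref{lem:algebra} with $\kappa=1$, we have $Q_H(T)\leq\beta Q_{\Id}(T)\leq3\beta|T|^2$. Also $P_H(T)\geq\alpha|T|^2$. So Lemma \ref{lem:bochner} gives
$$
\|\Theta\|^2\leq\|LF\|^2+(3\beta-\alpha)\|T\|^2.
$$
Moreover, $\|T\|^2=\langle F-\bar F,LF\rangle\leq\sqrt{C_P(\mu)}\,\|T\|\,\|LF\|$. Lemma \ref{lem:dual} gives the first claim, and the second follows from \eqref{eq:KLS} and \eqref{eq:PKfromK}.
\end{proof}

\subsection{Subgaussian measures}\label{subsec:subg}

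Let $\mu$ be as in Theorem \ref{thm:subg}, and write $d\mu=e^{-\phi}dx$ with $\phi:\R^n\to(-\infty,\infty]$ convex. By scaling, we assume $a=1$. Then $\Cov(\mu)\leq\Id$, so $\sigma\leq1$, and $C_P(\mu)\leq C$ by \eqref{eq:KLS}. Put
$$
r:=\sigma/4,\qquad\omega(x):=n+|x|^2,\qquad x_s:=(1-s)x+sy.
$$

\begin{lemma}\label{lem:growth}
For $x\in\R^n$, $|y|<r$ and $0\leq s\leq1$,
$$
e^{-\phi(x)}\leq e^{-s(\omega(x)/4-8n)}\,e^{-\phi(x_s)}.
$$
\end{lemma}

\begin{proof}
By convexity, it is enough to show that $\phi(x)-\phi(y)\geq|x|^2/4-7n$. We use three standard facts. First, $\phi(0)\leq\inf\phi+n$, since $\mu$ is centered \cite{Fra97}. Second, a centered log-concave random variable is nonnegative with probability at least $1/e$. Third, if its variance is at least $\sigma^2$, then its density is at most $1/\sigma$ \cite[Lemmas 5.4 and 5.5]{LV07}.

From $\phi(z/2)\leq(\phi(z)+\phi(0))/2$ we get $\int e^{-\phi/2}dz\leq2^ne^{\phi(0)/2}$. By Markov's inequality, the convex set $\{\phi\leq\phi(0)+4n\}$ has measure at least $1-(2/e^2)^n>0.92$. Each half-space $\{z\cdot\theta\geq r\}$ with $|\theta|=1$ has measure at least $1/e-1/4>0.11$, and therefore meets this set. So the set contains the open ball of radius $r$, and $\phi(y)\leq\inf\phi+5n$.

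Next, for $\theta\in\R^n$, convexity and Jensen's inequality give
$$
e^{|\theta|^2/2}\geq2^{-n}\int e^{\theta\cdot\frac{x+z}2-\phi(\frac{x+z}2)}dz\geq2^{-n}e^{\frac{\theta\cdot x-\phi(x)+\inf\phi}2}\int e^{\theta\cdot z/2}d\mu(z)\geq2^{-n}e^{\frac{\theta\cdot x-\phi(x)+\inf\phi}2}.
$$
Taking $\theta=x/2$ shows that $\phi(x)\geq\inf\phi+|x|^2/4-2n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:subg}]
Let $\epsilon:=1/n$. Let $Y$ be a random vector with density $\rho\propto(1-|y|^2/r^2)_+^2$, and put $\xi:=\nabla\log\rho(Y)$. Below, $\E$ is the expectation in $Y$, and $x_s$ is formed with $y=Y$. A direct computation gives $\E[\xi\xi^T]=J\Id$ with $J=2(n+4)/r^2$. Thus, for scalar functions $g$,
\begin{equation}\label{eq:bessel}
\E[\xi\,g(Y)]=-\E[\nabla g(Y)],\qquad|\E[\xi\,g(Y)]|^2\leq J\,\E[g(Y)^2].
\end{equation}
Start from a smooth compactly supported field $u$, and define
$$
U(x):=\E[u(x_\epsilon)],\qquad G(x):=\E[\nabla u(x_\epsilon)].
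$$
After subtracting a rigid motion from $u$, we may assume that $\bar U=0$ and that $\bar G$ is symmetric. We will show that $\|u\|^2\leq Cn^2J\|S\|^2$. This proves the theorem, because $J\leq Cn/\sigma^2$.

\vskip1ex
\noindent{\it Step 1: a representation formula.} Differentiating $u(x_s)\cdot(x-y)$ in $s$ gives
$$
u(x)\cdot(x-y)=u(x_\epsilon)\cdot(x-y)+\mathcal E(x,y),\qquad\mathcal E(x,y):=\int_0^\epsilon(x-y)^TS(x_s)(x-y)\,ds.
$$
Multiply by $\xi$, take expectations, and integrate by parts using \eqref{eq:bessel}. We find
$$
u(x)=U(x)-\epsilon\,G(x)^Tx+\epsilon\,\E[\nabla u(x_\epsilon)^TY]+\E[\xi\,\mathcal E(x,Y)].
$$
Since $\rho$ is radial, $\E[(Y_j\partial_i-Y_i\partial_j)g(Y)]=0$ for all $g$. Applying this to $g(y)=u_j(x_\epsilon)$ and summing over $j$ shows that $\E[\nabla u(x_\epsilon)^TY]=\E[Y\Tr S(x_\epsilon)]$. Therefore
\begin{equation}\label{eq:rep}
u(x)=U(x)-\epsilon\,G(x)^Tx+\epsilon\,\E[Y\Tr S(x_\epsilon)]+\E[\xi\,\mathcal E(x,Y)].
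\end{equation}

\vskip1ex
\noindent{\it Step 2: the first three terms.} For $s\leq\epsilon$, we have $(1-s)^{-n}\leq4$. Lemma \ref{lem:growth} and the change of variables $x\mapsto x_\epsilon$ then give
\begin{equation}\label{eq:Saverage}
\int\E|S(x_\epsilon)|^2\,d\mu(x)\leq C\|S\|^2.
\end{equation}
It follows that the third term of \eqref{eq:rep} has norm at most $C\|S\|$, and that $|\bar G|\leq C\|S\|$.

By \eqref{eq:schwarz}, $\partial_k\partial_ju_i=\partial_kS_{ij}+\partial_jS_{ik}-\partial_iS_{jk}$. Moreover, $\E[\partial_kS_{ij}(x_\epsilon)]=-\epsilon^{-1}\E[\xi_kS_{ij}(x_\epsilon)]$. So \eqref{eq:bessel} gives $|\nabla G(x)|^2\leq9n^2J\,\E|S(x_\epsilon)|^2$. Since $\nabla U=(1-\epsilon)G$, we deduce from \eqref{eq:Saverage} and two applications of the Poincar\'e inequality that
\begin{equation}\label{eq:UG}
\|U\|^2+\|G\|^2+\|\nabla G\|^2\leq Cn^2J\,\|S\|^2.
\end{equation}
For the second term of \eqref{eq:rep}, Lemma \ref{lem:growth} with $y=0$ yields
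$$
(1-s)^{-n}\|G\|^2\geq\int|G((1-s)x)|^2\,\Big(1+s\big(|x|^2/4-8n\big)\Big)\,d\mu(x).
$$
Equality holds at $s=0$, and $G$ and $\nabla G$ are bounded, so we may compare derivatives at $s=0$. This gives
$$
\tfrac14\||x|G\|^2\leq9n\|G\|^2+2\||x|G\|\,\|\nabla G\|.
$$
Hence $\epsilon^2\||x|G\|^2\leq C(\|G\|^2+\|\nabla G\|^2)$, which is controlled by \eqref{eq:UG}.

\vskip1ex
\noindent{\it Step 3: the remainder.} Fix $|y|<r$. Then $|x-y|^2\leq2\omega(x)$, and $\omega(x)/8\leq\omega(x_s)\leq2\omega(x)$ for $s\leq\epsilon$. Since $\int_0^\epsilon\omega e^{-s\omega/8}ds\leq8$, Cauchy--Schwarz gives
$$
\mathcal E(x,y)^2\leq32\int_0^\epsilon\omega(x)\,e^{s\omega(x)/8}\,|S(x_s)|^2\,ds.
$$
By Lemma \ref{lem:growth},
$$
\mathcal E(x,y)^2e^{-\phi(x)}\leq C\int_0^\epsilon\omega(x_s)\,e^{-s\omega(x_s)/16}\,|S(x_s)|^2\,e^{-\phi(x_s)}\,ds.
$$
We integrate in $x$, substitute $z=x_s$, and then integrate in $s$, to obtain $\int\mathcal E(x,y)^2d\mu(x)\leq C\|S\|^2$. By \eqref{eq:bessel}, the last term of \eqref{eq:rep} has squared norm at most $CJ\|S\|^2$. This completes the estimate of $\|u\|$.

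Finally, if $\phi-\alpha|x|^2/2$ is convex, then the subgaussian hypothesis holds with $a^2=1/\alpha$, and $C_P(\mu)\leq1/\alpha$, by the Bakry--\'Emery theorem \cite{BGL14}.
\end{proof}

\subsection{Convex bodies}\label{subsec:bodies}

Let $\mu$ be uniform on a convex body $\Omega$ with $B(0,r_0)\subset\Omega\subset B(0,r_1)$, and let $d(x)$ be the distance from $x$ to $\partial\Omega$. The first lemma is a quantitative form of the improved Poincar\'e inequality of Boas and Straube \cite{BS88}. The link between that inequality and Korn's is known \cite{Dur12,Zsu18}; the second lemma gives it with a dimension-free constant.

\begin{lemma}\label{lem:improved}
If $f\in L^2(\mu)$ is smooth in the interior of $\Omega$, then $\Var_\mu(f)\leq\Lambda\,\|d\,\nabla f\|^2$, where
$$
\Lambda:=C\,\frac{r_1^2+n^2C_P(\mu)}{r_0^2}.
$$
\end{lemma}

\begin{proof}
By convexity, $d(tz)\geq(1-t)r_0$ for $z\in\partial\Omega$ and $0\leq t\leq1$. Let $t_0=1-\frac1{2n}$, and subtract from $f$ its mean over $t_0\Omega$. The Poincar\'e inequality on $t_0\Omega$ gives
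$$
\int_{t_0\Omega}f^2dx\leq\frac{4n^2C_P(\mu)}{r_0^2}\int_\Omega d^2|\nabla f|^2dx.
$$
For $z\in\partial\Omega$, set $g(t)=f(tz)$, so that $(1-t)|g'(t)|\leq(r_1/r_0)\,d(tz)|\nabla f(tz)|$. Let $\chi$ increase linearly from $0$ to $1$ on $[1-\frac1n,t_0]$, and equal $1$ on $[t_0,1]$. Hardy's inequality for $\chi g$ gives
$$
\int_{t_0}^1g^2\,dt\leq8\int_{1-1/n}^1(1-t)^2(g')^2\,dt+32\int_{1-1/n}^{t_0}g^2\,dt.
$$
On $[1-\frac1n,1]$, the weight $t^{n-1}$ lies between $1/e$ and $1$. Integrating over $z$ with respect to the cone measure, we obtain
$$
\int_{\Omega\setminus t_0\Omega}f^2dx\leq C\,\frac{r_1^2}{r_0^2}\int_\Omega d^2|\nabla f|^2dx+C\int_{t_0\Omega}f^2dx,
$$
and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:necas}
We have $C_K(\mu)\leq1+4(1+12\sqrt\Lambda)^2$.
\end{lemma}

\begin{proof}
For $f\in L^2(\mu)$, let $N(f)$ be the supremum of $\langle f,\dv v\rangle$ over vector fields $v\in H_0^1(\Omega)$ with $\|\nabla v\|\leq1$. Two integrations by parts give $\|\dv v\|\leq\|\nabla v\|$, so $N(f)\leq\|f\|$.

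Write $f=f_0+h$, where $f_0$ is the orthogonal projection of $f$ onto the closure of $\{\Delta\psi\,;\,\psi\in C_c^\infty(\operatorname{int}\Omega)\}$. Then $h$ is harmonic. Testing with $v=\nabla\psi$ and using $\|\nabla^2\psi\|=\|\Delta\psi\|$, we find $\|f_0\|\leq N(f)$. Hence $N(h)\leq2N(f)$.

Let $\eta=(d-\delta)_+$ with $\delta>0$. Caccioppoli's inequality for the harmonic functions $\partial_kh$ gives $\|\eta^2\nabla^2h\|\leq4\|\eta\nabla h\|$. So $v=\eta^2\nabla h$ satisfies $\|\nabla v\|\leq6\|\eta\nabla h\|$, and
$$
\|\eta\nabla h\|^2=-\langle h,\dv v\rangle\leq12\,N(f)\,\|\eta\nabla h\|.
$$
Letting $\delta\to0$ and applying Lemma \ref{lem:improved} to $h$, we obtain
\begin{equation}\label{eq:necas}
\|f-\bar f\|\leq(1+12\sqrt\Lambda)\,N(f).
\end{equation}

Now let $T_{ijk}\in H_0^1(\Omega)$ be antisymmetric in $(i,j)$. As in Lemma \ref{lem:dual}, identity \eqref{eq:schwarz} gives
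$$
\sum_{i,j,k}\langle A_{ij},\partial_kT_{ijk}\rangle=2\sum_{i,k}\Big\langle S_{ik},\sum_j\partial_jT_{ijk}\Big\rangle\leq2\|S\|\,\|\nabla T\|.
$$
Taking the supremum over $T$ shows that $\sum_{i,j}N(A_{ij})^2\leq4\|S\|^2$. We conclude by \eqref{eq:necas} and \eqref{eq:split}.
\end{proof}

The lower bounds rest on the bending field of plate theory. In the next lemma and in the appendix, points of $\R^n$ are written $(x,z,y)\in\R\times\R\times\R^{n-2}$.

\begin{lemma}[Bending]\label{lem:bending}
Let $\mu$ be log-concave and invariant under $y\mapsto-y$, and let $m$ be the density of its $z$-marginal. Suppose that on an interval $I$ of length $\ell$,
$$
0<\sup_Im\leq M\inf_Im\qquad\mbox{and}\qquad\E_\mu[x^2\,|\,z]\leq h^2.
$$
Then $C_K(\mu)\geq c\,\ell^2/(Mh^2)$ and $C_{PK}(\mu)\geq c\,\ell^4/(Mh^2)$.
\end{lemma}

\begin{proof}
Fix a nonzero $w_0\in C_c^\infty(0,1)$, and let $w(z)=w_0((z-\inf I)/\ell)$. For $u=w(z)e_x-xw'(z)e_z$, the only nonzero entry of $S$ is $-xw''(z)$. Hence $\|S\|^2\leq Ch^2\ell^{-3}\sup_Im$.

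The first coordinate of a rigid motion $R$ has the form $b_0+b_1z+b_2\cdot y$. Using the symmetry in $y$,
\begin{align*}
\|u-R\|^2&\geq\int_I(w-b_0-b_1z)^2\,m\,dz\geq c\,\ell\,\inf_Im,\\
\|\nabla(u-R)\|^2&\geq\int_I(w'-b_1)^2\,m\,dz\geq c\,\ell^{-1}\inf_Im.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:KLS}$\,ii)$]
For an isotropic convex body, we may take $r_0=1$ and $r_1=n+1$ \cite[Theorem 4.1]{KLS95}. By \eqref{eq:KLS}, $\Lambda\leq Cn^2$. The upper bounds follow from Lemma \ref{lem:necas} and \eqref{eq:PKfromK}.

The test field given by the identity map shows that $C_K\geq1$ and $C_{PK}\geq1/2$ for every isotropic measure. So for the lower bounds, we may assume that $k:=n-2\geq8$. Consider the polytope
$$
\Omega:=\{|x|\leq1,\ z\geq0,\ \|y\|_\infty\leq\varrho(x,z)\},\qquad\varrho(x,z):=\min\Big\{1-\frac zk,\ \frac32-\frac{2z}k-\frac{|x|}2\Big\}.
$$
The density of $(x,z)$ is proportional to $\varrho_+^k$ on $[-1,1]\times[0,\infty)$. This function is at most $e^{-z}$, and it is at least $1/4$ on $[-\frac12,\frac12]\times[0,1]$. So the variances of $x$ and $z$ lie between two positive universal constants. By symmetry, the covariance matrix of $\Omega$ is diagonal. Thus $\Omega$ is made isotropic by a translation in $z$ and a diagonal map, which rescales $x$ and $z$ by factors of order one.

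For $z\in I:=[k/2,k/2+1]$, we have $\varrho=\varrho_0(z)-|x|/2$, where $\varrho_0(z)=\frac32-\frac{2z}k$ lies in $[\frac12-\frac2k,\frac12]$. On $I$, the $z$-marginal is proportional to $\varrho_0^{k+1}$, so it varies by a bounded factor. Moreover,
$$
\E[x^2\,|\,z]=\frac{8\varrho_0(z)^2}{(k+2)(k+3)}\leq\frac2{k^2}.
$$
Lemma \ref{lem:bending} applies to the isotropic image of $\Omega$, with $\ell\geq c$, $M\leq C$ and $h\leq C/n$.
\end{proof}

\appendix

\section{Proof of Proposition \ref{prop:counter}}

Let $\lambda:[0,\infty)\to[1,\infty)$ be continuous, concave and nondecreasing, so that $\lambda(2s)\leq2\lambda(s)$. Put $b(s):=s^2\lambda(s)^2$ and
$$
W(x,z):=\sup_{s\geq0}\,\{s|z|+p(s)|x|-b(s)\}.
$$
The two examples correspond to the following choices. Additive normalizing constants are omitted.
\begin{enumerate}[i)]
\item $\lambda(s)\to\infty$, \ $p(s)=s^2\lambda(s)$, \ and $\phi=W+\frac12(x^2+|y|^2)$.
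\item $\lambda\equiv1$, \ $p(s)=s^{3/2}$, \ and $\phi=W+\frac12(x^2+z^2+|y|^2)$.
\end{enumerate}
In both cases, $p$ is nondecreasing, $p(2s)\leq8p(s)$, $p\leq1+b$, and $p=o(b)$ at infinity. So $W$ is finite, convex, and even in each variable.

Taking $s=|z|/(2\lambda(|z|)^2)$ shows that $W\geq z^2/(4\lambda(|z|)^2)$. Hence $\phi\geq r^2/(4\lambda(r)^2)$ at distance $r$ from the origin. In case $i)$, we may assume $g(r)\geq r$, and we let $\lambda$ grow slowly enough that $r^2/(4\lambda(r)^2)\geq2g(r)$ for large $r$. The required growth of $\phi$ then persists under bounded perturbations.

We now check the hypotheses of Lemma \ref{lem:bending}. For large $t$, let $z_t:=t\lambda(t)^2$ and $I:=[z_t-1/t,z_t]$. Fix $z\in I$, and let $s>0$ attain the supremum defining $W(0,z)$. Comparing $s$ with $2s$ gives $sz\leq b(2s)\leq16\,b(s)$. Thus $s\lambda(s)^2\geq z/16\geq t\lambda(t)^2/32$, which forces $s\geq t/32$. With $p_t:=p(t/32)\geq c\,p(t)$, we therefore have
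$$
W(x,z)\geq W(0,z)+p_t|x|.
$$
By convexity, $W(x,z)-p_t|x|$ is then a nondecreasing function of $|x|$. So the conditional density of $x$ given $z$ is $e^{-p_t|x|}$ times a nonincreasing function of $|x|$, and
$$
\E_\mu[x^2\,|\,z]\leq2/p_t^2\leq C/p(t)^2.
$$

Next, the marginal density $m$ is even and log-concave, so $\psi:=\log(m(0)/m)$ is convex and nondecreasing on $[0,\infty)$, with $\psi(0)=0$. For $|x|\leq1/2$,
$$
W(x,2z_t)\leq\frac12+\sup_{s\geq0}\Big\{2sz_t-\frac{b(s)}2\Big\}\leq\frac12+8tz_t,
$$
because the expression in braces is nonpositive for $s\geq4t$. In case $ii)$, the term $z^2/2$ contributes a further $2tz_t$. It follows that $\psi(2z_t)\leq11tz_t$ for large $t$. By convexity, the slope of $\psi$ on $[0,z_t]$ is at most $11t$, so $m$ varies by a factor of at most $e^{11}$ on $I$.

Lemma \ref{lem:bending} now gives, for all large $t$,
$$
C_K(\mu)\geq c\,\frac{p(t)^2}{t^2},\qquad C_{PK}(\mu)\geq c\,\frac{p(t)^2}{t^4}.
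$$
Letting $t\to\infty$, we find that $C_{PK}(\mu)=\infty$ in case $i)$, and that $C_K(\mu)=\infty$ in case $ii)$.

It remains to make the potentials analytic. By a theorem of Azagra \cite{Aza13}, every convex function on $\R^2$ is a uniform limit of real-analytic convex functions. We replace $W$ by such an approximation, averaged over sign changes so that $\mu$ stays centered. A bounded perturbation of $\phi$ changes $C_K$ and $C_{PK}$ by at most a bounded factor, so the conclusions are unaffected. \qed

\end{document}
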